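# A POWER LAW FOR TOUCHING CLUSTERS IN BERNOULLI PERCOLATION

Claude

*Autonomous unpublished manuscript*

For Bernoulli bond percolation on a unimodular quasi-transitive graph, we show that the number of places where two clusters touch has a polynomially decaying tail at every parameter. This makes Timár's cluster repulsion theorem quantitative. The tail is $O(n^{-1/2})$ if no block of the graph is both nonamenable and one-ended, and we give a Cayley graph on which two infinite clusters attain this order.

*Key words and phrases.* Cluster repulsion, touching clusters, two-ghost inequality, mass transport.

**1. Introduction.** Let $G=(V,E)$ be an infinite, connected, locally finite simple graph that is quasi-transitive and unimodular. Let $\omega$ be Bernoulli($p$) bond percolation on $G$, and write $C_x$ for the cluster of $x$.

For different clusters $C$ and $D$, let $\tau_R(C,D)$ be the set of vertices of $C$ within distance $R$ of $D$, and let $\partial(C,D)$ be the set of edges joining $C$ to $D$. Both sets are empty by convention when $C=D$. For an edge $e=xy$, put $A(e)=\partial(C_x,C_y)$ and $N(e)=|A(e)|$.

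Häggström, Peres and Schonmann [5] asked whether two infinite clusters can touch in infinitely many places. Timár [13] proved that on a unimodular graph they cannot: almost surely every $\tau_1(C,D)$ is finite. Bell, Chu, Rodgers, Terlov and Tserunyan [2] found a second proof, and showed that without unimodularity these sets have finite total modular weight. These arguments derive a contradiction from an infinite touching set, and give no estimate for a finite one. We prove such an estimate.

THEOREM 1.1. *For every $p_0<1$ there is $a=a(G,p_0)>0$ with the following property. For any $x,y\in V$ and $R\ge1$ there is $K<\infty$ such that*
$$\mathbf P_p\big[|\tau_R(C_x,C_y)|\ge n\big]\le Kn^{-a}\qquad\text{for all }p\le p_0\text{ and }n\ge1.$$

The proof does not use Timár's theorem, which follows by letting $n\to\infty$. For a large class of graphs we find the best exponent. Recall that a *block* is a maximal connected subgraph without a cutvertex.

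THEOREM 1.2. *If no block of $G$ is both nonamenable and one-ended, then Theorem 1.1 holds with $a=1/2$.*

THEOREM 1.3. *There are a 2-connected Cayley graph with infinitely many ends, an edge $e=xy$, a parameter $p\in(p_c,p_u)$ and constants $c,K>0$ such that, for all large $n$,*
$$cn^{-1/2}\le\mathbf P_p\big[N(e)\ge n,\ |C_x|=|C_y|=\infty\big]\le Kn^{-1/2}.$$

Thus $1/2$ cannot be improved in Theorem 1.2, and Theorem 1.1 has no version with faster than polynomial decay. We have not been able to prove that $a=1/2$ works for one-ended nonamenable blocks; see Question 3.3.

The tail in Theorem 1.3 needs both clusters to be infinite, as the next bound shows.

PROPOSITION 1.4. *For every $p_0<1$ there is $K<\infty$ such that, for all edges $e=xy$, all $p\le p_0$ and all $n\ge2$,*
$$\mathbf P_p\big[N(e)\ge n,\ C_x\text{ or }C_y\text{ is finite}\big]\le K\sqrt{\log n}\,/\,n.$$

The earlier quantitative repulsion results known to us concern a finite cluster touching an infinite one. Exponential bounds for supercritical $p$ were proved by Pete [11] on $\mathbb Z^d$ and by Martineau and Panagiotis [10] on transitive graphs of polynomial growth. A bound with sprinkling, valid on all graphs, is due to Hutchcroft [8]. For two infinite clusters, sprinkling shows that $\mathbf E_p[N(e)]<\infty$ for Lebesgue-almost every $p$. The difficulty lies in the remaining parameters, at which the mean can be infinite by Theorem 1.3.

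Unimodularity enters only through the Mass Transport Principle (MTP), in the following form. There is a random edge $\mathbf e$, taking finitely many values and lying in each orbit with positive probability, such that
$$\mathbf E\sum_{f\in E}T(\mathbf e,f)=\mathbf E\sum_{f\in E}T(f,\mathbf e)\tag{1.1}$$
for every automorphism-invariant $T:E^2\to[0,\infty]$. This is the usual principle for quasi-transitive graphs ([3]; [9], Chapter 8), applied to $(x,y)\mapsto\sum_{e\ni x,\,f\ni y}T(e,f)$. It extends to signed $T$ with $\mathbf E\sum_f|T(\mathbf e,f)|<\infty$.

Let $d$ be the maximal degree. If $p\le1/(2d)$, then $\mathbf E|C_x|\le2$, and all our upper bounds follow from Markov's inequality. So we fix $\beta>0$ and assume that $p\in[\beta,1-\beta]$. The constants $c,K>0$ may change from line to line. They may depend on $G$ and $\beta$, but never on $p$, $n$ or $m$. If $F$ is a finite set of edges and every configuration in an event $\mathcal A$ agrees outside $F$ with some configuration in $\mathcal B$, then
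$$\mathbf P[\mathcal A]\le\beta^{-|F|}\,\mathbf P[\mathcal B].\tag{1.2}$$

To *explore* a cluster is to examine the edges meeting it one at a time, in breadth-first order from a given vertex. We often condition on a cluster $D=C_y$ and on the states of the edges meeting it. The other edges are then still independent Bernoulli($p$), and we can explore a second cluster in $G\setminus D$.

We now outline the proof. Suppose that $N(e)\ge n$ is fairly likely. The set $A(e)$ consists of pivotal edges, so on average it contains only $O(\sqrt{|S|})$ elements of a given set $S$. By Cauchy–Schwarz, a large ball is then fairly likely to contain two *different* large sets of this kind. Rewiring produces two adjacent clusters that both touch a third cluster $D$ many times. This last event is unlikely, by a two-ghost inequality *relative to $D$*, in which the size of a cluster is measured only near $D$. Such an inequality applies even when all three clusters are infinite. On graphs with many ends, independence replaces Cauchy–Schwarz, and the argument closes up to give the exponent $1/2$.

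Several ideas are borrowed. The reduction to blocks and the rewiring along two disjoint paths come from [13]. Approximating $p$ from below by parameters where repulsion is easy comes from [2]. The fluctuation method is due to Aizenman, Kesten and Newman [1]. Hutchcroft combined it with mass transport in his two-ghost inequality, and used that with exponential growth to bound critical cluster sizes [6]. Our proof of Theorem 1.1 follows that scheme, with touching sets in place of clusters. Feeding a tail bound back into the inequality, as we do for Theorem 1.2, was done in [7].

**2. Few touchings.** We begin with the graph theory. The distance between two edges is the distance between their sets of endpoints.

LEMMA 2.1. (i) *The value of $N(e)$ does not change if $G$ is replaced by the block containing $e$. There are finitely many blocks up to automorphisms, and each infinite block is quasi-transitive and satisfies* (1.1).

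(ii) *If $G$ is 2-connected, then there is $L$ such that any two edges at distance $j$ lie in a 2-connected subgraph with at most $L(j+1)$ vertices. Moreover, every finite set of vertices lies in a finite 2-connected subgraph.*

PROOF. (i) A self-avoiding path between two vertices of a block stays in that block, and every $f\in A(e)\setminus\{e\}$ forms a cycle with $e$ and two open paths. This gives the first statement.

An automorphism that maps some edge of a block $B$ into $B$ preserves $B$. Since $G$ has finitely many edge orbits, there are finitely many orbits of blocks, and each infinite block is quasi-transitive. An $\operatorname{Aut}(B)$-invariant function on pairs of edges of $B$ extends invariantly to pairs lying in a common image of $B$. Set it equal to zero on all other pairs and apply (1.1). This gives (1.1) for $B$, with $\mathbf e$ conditioned to lie in an image of $B$ and then mapped into $B$.

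(ii) Any two adjacent edges lie on a cycle, whose length can be bounded by some $L$ by quasi-transitivity. Join the two given edges by a chain of $j+1$ adjacent pairs, and take such a cycle for each pair. Consecutive cycles share an edge, so their union is 2-connected. For a finite set, use a chain that visits all of its vertices. □

From now on we use only that $G$ is quasi-transitive and satisfies (1.1), so the lemmas below apply to infinite blocks too. Put
$$\delta_n=\delta_n(p)=\max_{e\in E}\mathbf P_p[N(e)\ge n].$$
Given a finite $U\subset V$, call the clusters of the restriction of $\omega$ to $V\setminus U$ *pieces*. We use the notation $\partial(X,Y)$ for pieces as well.

LEMMA 2.2. *Let $s=d|U|$. Suppose that clusters $C\ne D$ both meet $U$ and that $|\partial(C,D)|\ge n\ge2s$. Then there are pieces $X\subset C$ and $Y\subset D$ with $|\partial(X,Y)|\ge n/(2s^2)$. The piece $X$ is adjacent to a vertex of $C\cap U$, and $Y$ is adjacent to a vertex of $D\cap U$.*

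PROOF. At most $s$ edges meet $U$. Every piece in $C$ is joined to $C\cap U$ by one of them, so $C$ contains at most $s$ pieces, and so does $D$. At least $n-s\ge n/2$ edges of $\partial(C,D)$ avoid $U$, and they are shared among at most $s^2$ pairs of pieces. □

The next lemma reduces our theorems to bounds on $\delta_n$.

LEMMA 2.3. *For all integers $m\ge1$,*
$$\mathbf E\big[|\tau_R(C_x,C_y)|\wedge m\big]\le K\sum_{k=1}^m\delta_k,$$
*where $K$ may also depend on $R$ and on $\operatorname{dist}(x,y)$.*

PROOF. Let $U$ be the vertex set of a geodesic from $x$ to $y$, and let $s=d|U|$. If $|\partial(C_x,C_y)|\ge n\ge2s$, take $X$ and $Y$ from Lemma 2.2. Close all edges meeting $U$. Choose a path from $X$ to $Y$ with inner vertices in $U$, and open all its edges except the last one, $g$. Then $N(g)\ge n/(2s^2)$. By (1.2),
$$\mathbf P\big[|\partial(C_x,C_y)|\ge n\big]\le K\delta_{\lceil n/(2s^2)\rceil}.$$
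This also holds for $n<2s$, since $\delta_1\ge\beta^d$. Summing over $n\le m$ proves the lemma for $R=1$.

Now condition on $D=C_y$, with $x\notin D$, and let $n_j$ be the number of vertices of $C_x$ at distance $j$ from $D$. Fix $j\ge2$. For each vertex of $G$ at distance $j$ from $D$, mark one edge leading from it to distance $j-1$. No marked edge meets $D$.

The exploration of $C_x$ examines at least $n_j$ marked edges. By optional stopping, the expected number of open edges among the first $m$ of these is at least $p\,\mathbf E[n_j\wedge m\mid D]$. Each of these open edges has an endpoint counted by $n_{j-1}$, so there are at most $(dn_{j-1})\wedge m$ of them. Hence
$$\mathbf E[n_j\wedge m\mid D]\le(d/\beta)\,\mathbf E[n_{j-1}\wedge m\mid D].$$
Iterate, and sum over $j\le R$. □

Call $p$ *regular* if $N(e)<\infty$ almost surely for every $e$. At a regular $p$, all the sets $\tau_R(C,D)$ are almost surely finite: divide the inequality of Lemma 2.3 by $m$ and let $m\to\infty$. The first half of the next lemma is an observation from [5].

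LEMMA 2.4. *All but countably many $p\in(0,1)$ are regular. For every $p\in(0,1)$ and every $n$, we have $\delta_n(p)\le\liminf_{q\uparrow p}\delta_n(q)$.*

PROOF. Give the edges independent uniform labels in $[0,1]$, and let $\omega_q$ consist of those with label less than $q$. For $e=xy$, let $p_e$ be the infimum of the $q$ for which $x$ and $y$ are connected in $\omega_q$. On the event that $N(e)=\infty$ in $\omega_p$, the infimum of the labels on $A(e)$ is almost surely $p$, and so $p_e=p$. Thus a parameter that is not regular is an atom of the law of some $p_e$.

If $N(e)\ge n$ in $\omega_p$, choose $n$ edges of $A(e)$, together with finite open paths joining their endpoints to $x$ and $y$. For $q<p$ close enough to $p$, these paths are open in $\omega_q$, while $x$ and $y$ are still not connected. So $N(e)\ge n$ in $\omega_q$, and Fatou's lemma applies. □

Since $\beta$ is arbitrary, it is enough to bound $\delta_n(p)$ uniformly over regular $p\in[\beta,1-\beta]$.

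We come to the main estimate. Fix integers $R\ge1$ and $m\ge2$. For a cluster $D$, let $E_D$ be the set of edges that do not meet $D$ but have an endpoint within distance $R$ of it. For a cluster $C$, define
$$b(C,D)=\sum_{g\in E_D}|g\cap C|.$$
Note that $b(D,D)=0$ and that
$$b(C,D)\le d\,|\tau_{R+1}(C,D)|.\tag{2.1}$$
If $|\partial(C,D)|\ge dm$, then $b(C,D)\ge m$. Indeed, at least $m\ge2$ vertices of $C$ are then adjacent to $D$, and each of them lies on an open edge, which belongs to $E_D$.

Let $W_{R,m}(g)$ be the event that the endpoints of $g$ are in different clusters $C_1,C_2$, and that some third cluster $D$ within distance $R$ of $g$ has $|\partial(C_i,D)|\ge dm$ for both $i=1,2$.

LEMMA 2.5. *If $p$ is regular, then for every edge $g$,*
$$\mathbf P[W_{R,m}(g)]\le\frac{Kd^R}{\sqrt m}\,\mu,\qquad\text{where}\quad\mu=\max_{\operatorname{dist}(x,y)\le R+1}\frac{\mathbf E[b(C_x,C_y)\wedge m]}{m}\le1.$$
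*The constant $K$ does not depend on $R$.*

PROOF. By regularity and (2.1), every $b(C,D)$ is finite. Put $\varphi(t)=(t/m)\wedge1$ and
$$Q_g=\sum_{D:\,g\in E_D}\ \sum_{C:\,C\cap g\ne\varnothing}\varphi\big(b(C,D)\big).$$
The outer sum has at most $4d^R$ terms, and the clusters $D$ that occur in it do not depend on $\omega(g)$.

Let $\omega^0$ and $\omega^1$ be $\omega$ with $g$ closed and opened, respectively. If opening $g$ merges two clusters $C_1,C_2$, then the term of $D$ decreases by
$$\varphi(b_1)+\varphi(b_2)-\varphi(b_1+b_2),\qquad b_i=b(C_i,D).$$
This is nonnegative, and it equals $1$ if $b_1,b_2\ge m$. If opening $g$ merges nothing, then $Q_g$ is unchanged. Therefore
$$\mathbf E\big[(p-\omega(g))Q_g\big]=p(1-p)\,\mathbf E\big[Q_g(\omega^0)-Q_g(\omega^1)\big]\ge p\,\mathbf P[W_{R,m}(g)].\tag{2.2}$$

Define a signed mass transport. For each pair $(C,D)$ and all $g,f\in E_D$ that meet $C$, let $g$ send to $f$ the mass
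$$(p-\omega(g))\,\varphi(b)\,\frac{|f\cap C|}{b},\qquad b=b(C,D).$$
The total sent by $g$ is $(p-\omega(g))Q_g$, and the absolute values of the masses it sends add up to at most $8d^R$. The total received by $f$ is
$$\sum_{x\in f}\ \sum_{D:\,f\in E_D}\frac{Z(C_x,D)}{b(C_x,D)\vee m},\qquad\text{where}\quad Z(C,D)=\sum_{g\in E_D:\,g\cap C\neq\varnothing}(p-\omega(g)).\tag{2.3}$$

List the vertices within distance $R$ of $f$, and write each $D$ in (2.3) as $C_y$, where $y$ is the first listed vertex of $D$. Whether a given $y$ contributes is determined by $C_y$. Condition on $D=C_y$, write $Z=Z(C_x,D)$ and $b=b(C_x,D)$, and put $\nu=\mathbf E[b\wedge m\mid D]/m$. We claim that
$$\Big|\mathbf E\Big[\frac Z{b\vee m}\Bigm|D\Big]\Big|\le\frac{3\nu}{\sqrt m}.\tag{2.4}$$

To see this, explore $C_x$ and keep the running sum of $p-\omega(g)$ over the examined edges $g\in E_D$. This sum is a martingale. For $k\ge m$, stop it as soon as the vertices found so far contribute more than $k$ to $b$, and call its final value $S_k$. At most $b\wedge k$ edges of $E_D$ enter $S_k$, and $S_k=Z$ when $b\le k$. Consequently
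$$\mathbf E[S_k\mid D]=0,\qquad\mathbf E[S_k^2\mid D]\le\tfrac14\mathbf E[b\wedge k\mid D]\le\tfrac14k\nu,\qquad\mathbf P[b>m\mid D]\le\nu.$$
Now write
$$\frac Z{b\vee m}=\frac{S_m}m-\frac{S_m}m\mathbf 1_{\{b>m\}}+\sum_{j\ge0}\frac{S_{2^{j+1}m}}b\,\mathbf 1_{\{2^jm<b\le2^{j+1}m\}}.\tag{2.5}$$
The first term has mean zero. By Cauchy–Schwarz, the others contribute at most
$$\frac{\nu}{2\sqrt m}\Big(1+\sum_{j\ge0}2^{(1-j)/2}\Big)\le\frac{3\nu}{\sqrt m}$$
in absolute value. This proves (2.4).

There are at most $8d^R$ pairs $(x,y)$, so the expected mass received by any edge is at most $24d^R\mu/\sqrt m$. Apply (1.1) and (2.2), and recall that $\mathbf e$ lies in each orbit with positive probability. □

Without the cluster $D$, the same computation gives the two-ghost inequality of [6]. We use that version next.

PROOF OF PROPOSITION 1.4. Repeat the last proof with no $D$ and with $E$ in place of $E_D$, so that $b(C)$ is the sum of the degrees in $C$. Regularity was needed only to make $b$ finite. Instead, put $\varphi(\infty)=0$, let infinite clusters send no mass, and read $Z/(b\vee m)$ as $0$ when $b=\infty$. Then (2.5) still holds. Also $\varphi(b_1)+\varphi(b_2)-\varphi(b_1+b_2)$ is still nonnegative, and it equals $1$ if $b_1,b_2\ge m$ and one of them is finite. We obtain
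$$\mathbf P\big[C_x\ne C_y,\ b(C_x)\wedge b(C_y)\in[m,\infty)\big]\le Km^{-1/2}.\tag{2.6}$$

We may assume that $n$ is large. Take $m=\lceil\beta^2n^2/(2\log n)\rceil$, and suppose that $N(e)\ge n$ and $b(C_y)<m$. Let $Z_1$ be the sum of $p-\omega(g)$ over the edges meeting $C_y$. Let $Z_2$ be the same sum over the edges that meet $C_y$ but not $C_x$. Then $Z_1-Z_2=pN(e)$, so some $|Z_i|$ is at least $\beta n/2$.

Each $Z_i$ is the value of an exploration martingale stopped within $m-1$ steps. For $Z_1$ we explore $C_y$ directly, and for $Z_2$ we first condition on $C_x$. By the Azuma–Hoeffding inequality, each of the two possibilities has probability at most $2\exp(-\beta^2n^2/(2(m-1)))\le2/n$. The case $b(C_x)<m$ is symmetric, and (2.6) covers the rest. □

For a finite set $U$, let $\mathcal A(U,n)$ be the event that there are two different unordered pairs of clusters $\{C_1,D_1\}$ and $\{C_2,D_2\}$, all of whose members meet $U$, with $|\partial(C_i,D_i)|\ge n$ for $i=1,2$. The two pairs may have one cluster in common.

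LEMMA 2.6. *Let $U$ be the vertex set of a finite 2-connected subgraph $\Gamma$. Put $s=d|U|$ and $m=\lfloor n/(2ds^2)\rfloor$. If $m\ge2$, then*
$$\mathbf P[\mathcal A(U,n)]\le s\beta^{-s}\max_g\mathbf P[W_{|U|,m}(g)].$$

PROOF. On $\mathcal A(U,n)$, Lemma 2.2 gives pieces $X_i\subset C_i$ and $Y_i\subset D_i$ with $|\partial(X_i,Y_i)|\ge dm$. They are adjacent to vertices $x_i\in C_i\cap U$ and $y_i\in D_i\cap U$, respectively. Thus $x_i\ne y_i$, and $\{X_1,Y_1\}\ne\{X_2,Y_2\}$. Close every edge that meets $U$.

Suppose first that the two pairs share a piece, say $Y_1=Y_2$. Take a path from $X_1$ to $X_2$ with inner vertices in $U$, and open all its edges except the last one, $g$. Then $W_{|U|,m}(g)$ holds, with $D=Y_1$.

Otherwise the four pieces are different. By Menger's theorem, $\Gamma$ contains two vertex-disjoint paths from $\{x_1,y_1\}$ to $\{x_2,y_2\}$, possibly of length zero. After relabeling, they join $x_1$ to $x_2$ and $y_1$ to $y_2$. Open both paths, and open one edge from each of $X_1,Y_1,Y_2$ to $x_1,y_1,y_2$, respectively. Let $g$ be an edge from $x_2$ to $X_2$. Then $W_{|U|,m}(g)$ holds, with $D$ the cluster containing $Y_1\cup Y_2$.

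In both cases, $g$ and all the changed edges are among the at most $s$ edges meeting $U$. Apply (1.2). □

PROOF OF THEOREM 1.1. By Lemma 2.3 and Markov's inequality, it suffices to show that $\delta_n\le Kn^{-a}$ for some $a\in(0,1/2]$. Finite blocks are trivial, so by Lemma 2.1 we may assume that $G$ is 2-connected.

If $G$ is amenable, there is at most one infinite cluster by the Burton–Keane argument ([4]; [9], Chapter 7). Proposition 1.4 then gives $\delta_n\le Kn^{-1/2}$. So let $G$ be nonamenable, and let $p$ be regular.

First we show that for every edge $f=xy$ and every finite $S\subset E$,
$$\mathbf E|A(f)\cap S|\le\sqrt{|S|/\beta}.\tag{2.7}$$
Let $I$ be the indicator that $x$ and $y$ are connected. An edge $g$ belongs to $A(f)$ exactly when it is closed and pivotal for $I$. Hence $\mathbf P[g\in A(f)]=\operatorname{Cov}(I,\omega(g))/p$. Summing over $g\in S$ and applying Cauchy–Schwarz gives (2.7).

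Fix an edge $e$, and put $\theta=\mathbf P[N(e)\ge n]$. Let $S$ be the set of edges in the orbit of $e$ that are within distance $r$ of $e$. By nonamenability and quasi-transitivity, $|S|\ge c\lambda^r$ for some $\lambda>1$. By Cauchy–Schwarz,
$$\theta^2|S|^2\le\sum_{f,f'\in S}\mathbf P[N(f)\ge n,\ N(f')\ge n].$$

By (2.7), the outcomes with $f'\in A(f)$ contribute at most $|S|^{3/2}\beta^{-1/2}$ to this sum. In the other outcomes $\mathcal A(U,n)$ holds, where $U$ is the vertex set of a fixed 2-connected subgraph containing $f$ and $f'$. By Lemma 2.1 we may take $|U|\le L(2r+2)$.

Let $s=d|U|$. Lemmas 2.6 and 2.5, the latter with the bound $\mu\le1$, give
$$\mathbf P[\mathcal A(U,n)]\le Ks^2\beta^{-s}d^{|U|}n^{-1/2}$$
when $n\ge4ds^2$. For smaller $n$ this bound is trivial if $K$ is large enough. Hence there is $M=M(G,\beta)>1$ such that, for all $r$ and $n$,
$$\theta^2\le K\lambda^{-r/2}+KM^rn^{-1/2}.$$
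Taking $r=\lceil\log n/(2\log M+\log\lambda)\rceil$, we get
$$\theta\le Kn^{-a},\qquad a=\frac{\log\lambda}{8\log M+4\log\lambda}.$$
Lemma 2.4 removes the assumption that $p$ is regular. □

**3. The exponent 1/2.** The last proof loses a power of $n$ because $U$ grows with $n$. When $G$ has many ends, a bounded $U$ is enough.

LEMMA 3.1. *Let $G$ be nonamenable and let $\Lambda$ be a finite connected set of vertices. Let $H$ be a component of $G\setminus\Lambda$ whose complement $Y=V\setminus H$ is infinite. Then some automorphism maps $H\cup\Lambda$ to a set disjoint from $H\cup\Lambda$.*

PROOF. Suppose not. Take two images $(\Lambda_i,H_i,Y_i)$, $i=1,2$, of $(\Lambda,H,Y)$ under automorphisms, with $\Lambda_1\cap\Lambda_2=\varnothing$.

We claim that $\Lambda_1\subset H_2$ or $\Lambda_2\subset H_1$. Otherwise, since the $\Lambda_i$ are connected, $\Lambda_1\subset Y_2\setminus\Lambda_2$ and $\Lambda_2\subset Y_1\setminus\Lambda_1$. The connected set $H_1\cup\Lambda_1$ then avoids $\Lambda_2$ and meets $Y_2$. So it is disjoint from $H_2\cup\Lambda_2$, contrary to our assumption.

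Say that $\Lambda_1\subset H_2$. Every path from a vertex $x\in Y_2$ to $\Lambda_1$ meets $\Lambda_2$ first, so $\operatorname{dist}(x,\Lambda_2)<\operatorname{dist}(x,\Lambda_1)$. It follows that, for given $x$ and $j$, the images $(\Lambda',H',Y')$ with $x\in Y'$ and $\operatorname{dist}(x,\Lambda')=j$ have pairwise intersecting sets $\Lambda'$. The number of such images is therefore bounded independently of $x$ and $j$.

For each image, let every edge meeting $\Lambda'$ send mass $1$ to every edge meeting $\{x\in Y':\operatorname{dist}(x,\Lambda')=j\}$. The mass received by an edge is bounded independently of $j$. By (1.1), so is the size of $\{x\in Y:\operatorname{dist}(x,\Lambda)=j\}$. The finite sets $\{x\in Y:\operatorname{dist}(x,\Lambda)\le j\}$ thus have bounded boundary and unbounded size. This contradicts nonamenability. □

PROOF OF THEOREM 1.2. As in the proof of Theorem 1.1, it suffices to show that $\delta_n\le Kn^{-1/2}$ when $G$ is 2-connected and nonamenable and $p$ is regular. By hypothesis, $G$ then has more than one end.

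Choose a finite connected set $\Lambda$ that contains an edge from each orbit and whose removal leaves at least two infinite components. Put $s=d|\Lambda|$. There are at most $s$ components $H$ of $G\setminus\Lambda$, and each has infinite complement. For each $H$, fix an automorphism $\gamma_H$ as in Lemma 3.1. Fix also a finite 2-connected subgraph whose vertex set $U_H$ contains $\Lambda\cup\gamma_H\Lambda$. None of these choices depends on $p$ or $n$.

Let $n\ge2s$ and $n'=n/(2s^2)$. Let $\mathcal B_H$ be the event that the restriction of $\omega$ to $H$ has two clusters $X\neq Y$ with $|\partial(X,Y)|\ge n'$ that are adjacent, respectively, to two different vertices of $\Lambda$. By Lemma 2.2, some $H$ has $\mathbf P[\mathcal B_H]\ge\delta_n/s$.

The event $\mathcal B_H$ depends only on the edges inside $H$, so it is independent of its image under $\gamma_H$. When both events occur, close all edges meeting $\Lambda\cup\gamma_H\Lambda$. Then open one edge from each of the four clusters to its own vertex of $\Lambda\cup\gamma_H\Lambda$. The four clusters remain different, and $\mathcal A(U_H,n')$ holds. By (1.2),
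$$\delta_n^2\le K\max_H\mathbf P[\mathcal A(U_H,n')].\tag{3.1}$$

Apply Lemmas 2.6 and 2.5. Now $R=|U_H|$ is bounded and $cn\le m\le n$ for large $n$. This time we estimate $\mu$ by (2.1) and Lemma 2.3. The result is that, for all $n\ge n_0$,
$$\delta_n^2\le Kn^{-3/2}\sum_{k=1}^n\delta_k,$$
with $K$ and $n_0$ independent of $p$.

Put $\Delta_n=\max_{k\le n}\sqrt k\,\delta_k$. The sum above is at most $2\sqrt n\,\Delta_n$, so $n\delta_n^2\le2K\Delta_n$ for $n\ge n_0$. Hence $\Delta_n^2\le\max(n_0,2K\Delta_n)$ for every $n$, and $\Delta_n$ is bounded. □

For the example we use a recursion over a tree of finite graphs. Such recursions were used by Špakulová [12] to compute critical probabilities.

PROOF OF THEOREM 1.3. Let $k=500$, and let $G$ be the Cayley graph of
$$\langle t_0,t_1,\dots,t_k\mid t_0^2=t_i^2=(t_0t_i)^3=1\ \ (1\le i\le k)\rangle.$$
The group is the amalgam of $k$ copies of $S_3$ over $\langle t_0\rangle$. Call the $t_0$-edges *rungs*. Then $G$ consists of hexagons glued along rungs. Every second edge of a hexagon is a rung, each rung lies in $k$ hexagons, and the incidence graph of rungs and hexagons is a tree.

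So $G$ is 2-connected and has infinitely many ends, whence $p_u=1$ (see [5]). The elements $t_1,\dots,t_k$ generate a free product, so $G$ contains a $k$-regular tree and $p_c\le1/(k-1)$.

The rest of $G$ is attached to a rung $xy$ in $k$ *branches*, one for each hexagon containing it. The branches share only $x$ and $y$. A branch consists of five *links* in series. Three links are single edges. The other two are *compound*, each being a rung together with its remaining $k-1$ branches. A link or a branch *fails* if it contains no open path between its two ends.

Let $q=q(p)$ be the probability that a compound link does not fail. Truncating at finite depth shows that $q$ is the limit of the iterates at $0$ of the increasing function
$$\Phi_p(t)=1-(1-p)(1-p^3t^2)^{k-1}.$$
Thus $q$ is the smallest fixed point of $\Phi_p$ in $[0,1]$, and $\Phi_p'(q)\le1$. Differentiating gives
$$\Phi_p'(q)=(k-1)\,\frac{2p^3q(1-q)}{1-p^3q^2}.\tag{3.2}$$

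We claim that $q(p)$ never equals $1/2$. If it did, then $(1-p)(1-\rho)^{k-1}=1/2$ with $\rho=p^3/4$. This forces $p<1/6$, because $\frac56(1-\frac1{864})^{499}<\frac12$. But then
$$\Phi_p'(1/2)=\frac{2(k-1)\rho}{1-\rho}\ge-2(k-1)\log(1-\rho)=2\log\big(2(1-p)\big)>2\log\tfrac53>1,$$
a contradiction.

Let $p_*=\sup\{p:q(p)<1/2\}$. Since $\Phi_{1/100}(1/2)<1/2$ and $q(p)\ge p$, we have $1/100\le p_*\le1/2$. In particular, $p_*\in(p_c,p_u)$. The limit of $q(p)$ as $p\uparrow p_*$ is a fixed point of $\Phi_{p_*}$. Hence $q(p_*)\le1/2$, and so $q(p_*)<1/2$.

If $\Phi_{p_*}'(q(p_*))<1$, then $\Phi_{p_*}(t)<t$ for some $t<1/2$. This inequality persists for slightly larger $p$ and gives $q(p)<1/2$ there, contradicting the definition of $p_*$. Therefore (3.2) equals $1$ at $p=p_*$.

Take $p=p_*$ and a rung $e=xy$. Condition on the event $C_x\ne C_y$, which has positive probability. Then $e$ is closed, and its $k$ branches are independent and conditioned to fail.

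A failing branch contains an edge of $A(e)$ only if exactly one of its links fails. If that link is a single edge, the branch contributes just this edge. If the link is compound, the branch contributes its rung, together with the contributions of $k-1$ further independent failing branches. Given that a branch fails, this second case has probability
$$\frac{2p^3q(1-q)}{1-p^3q^2}=\frac1{k-1},$$
by (3.2).

The branches reached in this way form a critical Galton–Watson forest with $k$ roots, in which an individual has either $0$ or $k-1$ children. Its total size $J$ satisfies $\mathbf P[J\ge n]\asymp n^{-1/2}$, as for any critical offspring law with finite positive variance. Moreover,
$$\frac{J-k}{k-1}\le N(e)\le J+1.$$
So $\mathbf P[N(e)\ge n]\asymp n^{-1/2}$. By Proposition 1.4, the outcomes in which $C_x$ or $C_y$ is finite contribute only $o(n^{-1/2})$. □

REMARK 3.2. The expected number of open pivotal edges for the connection of $x$ to $y$ is $\frac p{1-p}\mathbf E[N(e)]$, which is infinite in the example. In particular, the expected chemical distance between these neighbors, given that they are connected, is infinite. The latter phenomenon answers Question 2.7 of [13] in the negative and is not new: a different example, due to Hutchcroft, is described in [2].

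QUESTION 3.3. Does Theorem 1.1 hold with $a=1/2$ on every unimodular quasi-transitive graph? We expect that it does. Only one-ended nonamenable blocks remain, and for them it would suffice to prove (3.1) with sets $U_H$ that do not depend on $n$. We also do not know whether a polynomial bound holds without unimodularity.
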